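\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools, amssymb, amsthm, booktabs, tikz}
    \def\OO{\mathcal O}
    \def\OZ{\mathcal O_Z}
    \def\FF{\mathbb F}
    \def\EE{\mathbb E}
    \def\CC{\mathcal C}
    \DeclareMathOperator\poly{poly}
    \newtheorem{theorem}{Theorem}
    \newtheorem{lemma}[theorem]{Lemma}
    \newtheorem{proposition}[theorem]{Proposition}
\usepackage[colorlinks, allcolors=blue!50!black]{hyperref}

\begin{document}

\title{Noise-Resilient Group Testing on a de Bruijn Graph: \\
       A Short Proof of the Gacha Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    Group testing (GT) looks for $k$ sick people among $n$ by testing
    pools.  The Gacha scheme of Guruswami and Wang does so with
    $\OO(\sigma k \log(n) 2^{\OO(\tau)})$ noisy nonadaptive tests,
    decodes in time nearly linear in that number, and makes at most
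    $k \exp(-\sigma \log_2(n)^{1-1/\tau})$ mistakes on average.  We give
    a short proof of this theorem for all values of the parameters.  The
    same proof lowers the factor $2^{\OO(\tau)}$ in the number of tests
    to $\tau$, and gives exact recovery from $\OO(k \log n)$ tests
    whenever $\log k = \OO(\log n / \log\log n)$.

\smallskip

    The idea is to lay the symbols of one Reed--Solomon codeword on a de
    Bruijn graph and let each symbol point to its two successors.  The
    decoder guesses where one symbol is and follows the pointers without
    checking them.  A wrong pointer spoils few symbols on average over
    the starting point, so unique decoding repairs the damage.  No
    recursion, clustering, or capacity-achieving code is needed.
\end{abstract}

\section{Introduction}

    Group testing (GT) goes back to Dorfman's proposal to screen blood
    samples in pools \cite{Dor43}.  A pool tests positive if someone in
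    it is sick, and the aim is to identify the $k$ sick members of a
    population of $n$.  The same task, reading a sparse signal out of a
    few mixtures, appears in heavy hitters and compressed sensing, and
    techniques pass freely among the three problems.

    One would like the tests to be \textbf{nonadaptive}, to number only
    $\OO(k \log n)$, and to tolerate \textbf{noise}; one would also like
    a \textbf{fast} decoder, running in time $k \poly(\log n)$, that
    makes \textbf{few mistakes}.  Without noise, binary splitting
    provides the rest \cite{ChN20, PrS20}.  With noise, the exact
    recovery version of GROTESQUE \cite{CJB17} spends an extra factor of
    $\log k$ in tests, bit-mixing coding \cite{BCS21} spends an extra
    factor of about $k$ in time, and noisy splitting \cite{PST23, LiM24}
    spends about $k^\varepsilon$ in time.  Guruswami and Wang
    \cite{GuW23} met all five demands for
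    $\log k < \log(n)^{1-1/\OO(1)}$ with a scheme named Gacha.

    Gacha is built in layers.  It first turns the channel into a binary
    symmetric one.  It then applies a capacity-achieving code, whose
    Hamming weights are analyzed in order to detect collisions.  Next
    come $\tau - 1$ nested list-recoverable codes, with five parameters
    tracked through an induction, and last come two gadgets that adjust
    the sparsity and the reliability.  The nested layers solve one
    problem: each person's identity is sent in fragments, and the
    decoder must learn which fragments belong together.

    We solve that problem in a single layer, with ingredients that have
    a history.  Linking coded fragments by short hashes along a graph is
    due to Gilbert, Li, Porat, and Strauss \cite{GLP14}.  Our encoder is
    closest to the heavy hitter sketch of Larsen, Nelson, Nguyen, and
    Thorup \cite{LNN16}, from which we take the preliminary hashing into
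    groups and the fragments of $\Theta(\log\log n)$ bits; see also
    \cite{DoW22}.  Both \cite{GLP14} and \cite{LNN16} link along an
    expander, and deal with wrong links by Parvaresh--Vardy decoding and
    by spectral clustering, respectively.  We link along a de Bruijn
    graph and bound the harm of wrong links by counting routes.  That
    count is familiar from fault-tolerant routing on the butterfly
    \cite{DPP88}, and low-congestion routes have recently been used for
    local list recovery \cite{DHI26}.  We handle noise with a Bloom
    filter \cite{Blo70} read by a threshold, which in GT is the noisy
    COMP rule \cite{CCJ11}, and we amplify by a majority vote as
    \cite{GuW23} does.  Our contribution is to show that, with this
    graph, following pointers blindly is enough for their theorem.  We
    call the scheme \emph{Scavenger GT}.

    \begin{theorem} [Main theorem; Theorem 1 of \cite{GuW23}]
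                                                        \label{thm:main}
        Suppose that test results pass through a binary-input channel
        $Z$ of positive capacity,\footnote{Positive capacity is implicit
        in \cite{GuW23}, where the reduction to symmetric channels
        assumes it.  Without it the observations are independent of who
        is sick.} and write $\OZ$ for bounds whose constant depends on
        $Z$ alone.  For all integers $n > k \geq 1$, $\sigma \geq 1$,
        and $\tau \geq 2$, there is a randomized nonadaptive GT scheme
        for $k$ sick people among $n$ with
        $\OZ(\sigma k \log(n) 2^{\OO(\tau)})$ tests and decoding time
        $\OZ(\sigma k \poly(\log(\sigma n)) 2^{\OO(\tau)})$ whose
        expected number of false positives and false negatives is at
        most $k \exp(-\sigma \log_2(n)^{1-1/\tau})$.
    \end{theorem}

\paragraph{Organization.}
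    Section~\ref{sec:prelim} fixes the model and states the stronger
    bound that we prove.
    Section~\ref{sec:code} builds the linked code and its decoder.
    Section~\ref{sec:noise} sends the code through noisy tests.
    Section~\ref{sec:main} completes the proof.
    Appendix~\ref{app:compare} compares it with earlier arguments.

\section{Problem Statement and Results}               \label{sec:prelim}

\subsection{Notation and model}

    Put $\nu \coloneqq \log_2 n \geq 1$ and
    $\kappa \coloneqq \log_2 k$.  Following \cite{GuW23}, we give person
    $j \in [n]$ a \emph{phone number}, here the binary expansion of
    $j - 1$.  The set $S \subset [n]$ of $k$ sick people is arbitrary,
    and is fixed before the tests are drawn.  Our bounds hold for each
    such $S$, hence also for the uniformly random $S$ of \cite{GuW23}.

    A test is a subset of $[n]$.  Its true result $y$ is $1$ if it meets
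    $S$ and $0$ otherwise.  Under the channel
    $Z = (\Sigma, \mu_0, \mu_1)$ we observe a sample from the
    distribution $\mu_y$ on $\Sigma$, independently for each test.
    Positive capacity means $\mu_0 \neq \mu_1$, so we can fix a set
    $E \subset \Sigma$ with
    \[ \delta \coloneqq \mu_1(E) - \mu_0(E) > 0. \]
    We say that a test \emph{fires} if its observation lies in $E$.

    The decoder is told which tests fire and is given the hash functions
    used to draw the tests.  It outputs a set $\hat S$, and a
    \emph{mistake} is an element of $S \mathbin\triangle \hat S$.  All
    running times are worst-case, on a random-access machine, and every
    $\poly$ has an absolute degree.

\subsection{A stronger bound and its implications}

    \begin{theorem} [Scavenger GT]                    \label{thm:strong}
        For $Z$, $n$, $k$ as above and any integer $\rho \geq 1$, there
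        is a randomized nonadaptive GT scheme with $\OZ(\rho k \nu)$
        tests and decoding time $\OZ(\rho k \poly(\log(\rho n)))$ that
        makes at most $k \exp(-\rho \nu / \log_2(2\nu))$ mistakes on
        average.
    \end{theorem}

    Theorem~\ref{thm:main} follows by taking $\rho = 2\sigma\tau$.  The
    choice $\rho = 1 + \lceil \kappa \log_2(2\nu) / \nu \rceil$ gives
    $o(1)$ mistakes as $n \to \infty$, and so exact recovery with high
    probability, from $\OZ(k(\nu + \kappa \log\nu))$ tests.  This is
    $\OZ(k\nu)$ for all $\kappa = \OO(\nu / \log\nu)$.  On the other
    hand, our decoder uses exhaustive search on small objects, and its
    $\poly$ has a larger degree than that of Gacha at $\tau = 2$.

\section{A Reed--Solomon Code Linked Along a de Bruijn Graph}
                                                        \label{sec:code}

    Let $d$ be the least integer such that $d \geq 6$ and
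    $d 2^d \geq 2\nu$, and let $L \coloneqq 2^d \geq 64$.  Then
    \begin{equation}                                     \label{eq:size}
        dL = \OO(\nu)
        \qquad\text{and}\qquad
        L \geq 2\nu / \log_2(2\nu).
    \end{equation}
    The first bound holds because $d$ is minimal.  The second is clear
    if $L \geq 2\nu$; otherwise $d \leq \log_2(2\nu)$, and we use
    $L \geq 2\nu/d$.

    Let $\FF$ be the field of size $L$, with its elements written as
    $d$-bit strings.  Pad the phone number of $j$ to $dL/2$ bits and
    read it as the coefficients of a polynomial $g_j$ over $\FF$ of
    degree less than $L/2$.  The only fact from coding theory that we
    use is unique decoding of Reed--Solomon codes \cite{WeB86}:
    \emph{given $f\colon \FF \to \FF$, at most one polynomial of degree
    less than $L/2$ differs from $f$ at $L/4$ or fewer points, and in
    time $\poly(L)$ one can find it or report that there is none.}

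\subsection{The design}                               \label{sec:design}

    Think of a scavenger hunt.  Each person hides the values of her
    polynomial in lockers, and each value comes with directions to
    further lockers.  If the lockers formed a chain, one misread
    direction would lose everything after it.  We therefore give two
    directions per locker, so that every value is $d$ steps from every
    other.

    Call the elements of $\FF$ \emph{stations}.  The two
    \emph{successors} $v^{(0)}$ and $v^{(1)}$ of a station $v$ are
    obtained by deleting its first bit and appending $0$ or $1$; this is
    the de Bruijn graph.  Every station has $k$ \emph{aisles} of $L^2$
    \emph{lockers}.  Person $j$ chooses one aisle $s_j \in [k]$, which
    she uses at all stations, and a locker number $a_j(v) \in [L^2]$ for
    each station $v$.  All choices are uniform and independent.  In her
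    locker $(v, s_j, a_j(v))$ she leaves the \emph{clue}
    \[
        c_j(v) \coloneqq
        \bigl( a_j(v^{(0)}),\, a_j(v^{(1)}),\, g_j(v) \bigr)
        \in \CC \coloneqq [L^2] \times [L^2] \times \FF.
    \]
    Since the aisle never changes, a clue need not mention it, and so
    $|\CC| = L^5$ however large $k$ is.

\subsection{How to decode the design}                 \label{sec:decode}

    Suppose that we hold a \emph{reading} of the lockers, by which we
    mean any table $T\colon \FF \times [k] \times [L^2] \to \CC$.
    Station $v$ is \emph{bad} for person $j$ if
    $T(v, s_j, a_j(v)) \neq c_j(v)$.

    The \emph{route} from station $u$ to station $w$ is the sequence of
    the $d + 1$ windows of length $d$ in the $2d$-bit string $uw$.  It
    begins at $u$, ends at $w$, and always moves to a successor; see
    Figure~\ref{fig:route}.  For each of the $kL^3$ lockers $(u, s, a)$,
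    the decoder does the following.
    \begin{itemize}
        \itemsep=0ex
        \item For each $w \in \FF$, start at locker $(u, s, a)$ and walk
            the route from $u$ to $w$, staying in aisle $s$.  At every
            step, take the locker number at the next station from the
            clue that $T$ shows in the current locker.  Let $f(w)$ be
            the third entry of the clue shown in the last locker.
        \item Run the Reed--Solomon decoder on $f$.  If it returns $g_j$
            for some $j \in [n]$, put $j$ on the list.
    \end{itemize}
    This takes time $k \poly(\nu)$ and lists at most $kL^3$ people.

\begin{figure}
    \centering
    \begin{tikzpicture} [
        level distance=9mm,
        level 1/.style={sibling distance=48mm},
        level 2/.style={sibling distance=24mm},
        level 3/.style={sibling distance=12mm}
    ]
        \node {011}
        child {node {110}
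            child {node {100}
                child {node {000}} child {node {001}}}
            child {node [draw] {101}
                child {node {010}} child {node {011}}}}
        child {node {111}
            child {node {110}
                child {node {100}} child {node [draw] {101}}}
            child {node {111}
                child {node {110}} child {node {111}}}};
    \end{tikzpicture}
    \caption{
        The routes out of $u = 011$, drawn for $d = 3$.  If the boxed
        station is the only bad one, then only $f(010)$, $f(011)$, and
        $f(101)$ can be wrong.
    }                                                  \label{fig:route}
\end{figure}

    \begin{lemma} [Few bad stations block few routes]  \label{lem:route}
        If at most $L / (4d + 4)$ stations are bad for $j$, then $j$ is
        on the list.
    \end{lemma}

    \begin{proof}
        Choose $u$ and $w$ uniformly and independently.  Each of the
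        $d + 1$ windows of $uw$ is a uniform station, so the route meets
        a bad station with probability at most $1/4$.  Hence there is a
        $u$ such that at most $L/4$ of the routes out of $u$ meet a bad
        station.  The decoder tries the start $(u, s_j, a_j(u))$.  Along
        a route with no bad station it visits only $j$'s lockers and
        reads only her clues, so $f(w) = g_j(w)$.  Thus $f$ differs from
        $g_j$ at no more than $L/4$ points, and $g_j$ is returned.
    \end{proof}

\section{Reading the Lockers Through Noisy Tests}      \label{sec:noise}

\subsection{A membership test for any channel}

    The next lemma is the only place where the channel appears.  We call
    the tests that it provides a \emph{filter with error $\eta$}.

    \begin{lemma} [Filters tolerate noise]            \label{lem:filter}
        Suppose that every person holds a fixed $b$-bit \emph{key},
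        where $b = \OO(\nu)$; keys may coincide.  Let
        $0 < \eta \leq 1/2$.  There are $\OZ(k \log(1/\eta))$ random
        nonadaptive tests from which, for any given $x \in \{0,1\}^b$,
        the query ``does a sick person hold $x$?'' can be answered in
        time $\OZ(\nu^2 \log(1/\eta))$ with error probability at most
        $\eta$.
    \end{lemma}

    \begin{proof}
        Use $t \coloneqq \lceil 8 \delta^{-2} \ln(1/\eta) \rceil$
        independent batches of $2^r < 4k$ tests, where
        $r \coloneqq \lceil \log_2(2k) \rceil$.  For each batch draw a
        uniform $r \times b$ matrix $H$ over $\FF_2$, and put the
        holders of each key $x$ into test number $Hx$.  Two distinct
        keys share a test with probability $2^{-r} \leq 1/(2k)$; this is
        the universal hashing of \cite{CaW79}.

        If a sick person holds $x$, then test $Hx$ fires with
        probability $\mu_1(E)$.  If not, its true result is $1$ with
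        probability at most $1/2$, so it fires with probability at most
        $\mu_1(E) - \delta/2$.  Answer yes if test $Hx$ fires in at
        least $(\mu_1(E) - \delta/4) t$ batches.  By Hoeffding's
        inequality \cite{Hoe63}, the answer is wrong with probability at
        most $\exp(-2t(\delta/4)^2) \leq \eta$.
    \end{proof}

\subsection{One filter per station}

    For each station $v$, set up an independent filter with error
    $L^{-7}$ in which person $j$ holds the key $(s_j, a_j(v), c_j(v))$.
    This key has $\lceil\kappa\rceil + 7d = \OO(\nu)$ bits.  To read a
    locker $(v, s, a)$, query the filter of $v$ on $(s, a, c)$ for all
    $L^5$ clues $c$.  Let $T(v, s, a)$ be the first clue that gets a
    yes, or a default clue if none does.  Then decode $T$ as in
    Section~\ref{sec:decode}.  We call all of this, including the choice
    of aisles and lockers, one \emph{hunt}.

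    \begin{proposition} [A hunt rarely misses]          \label{pro:hunt}
        A hunt uses $\OZ(k\nu)$ tests and time $\OZ(k \poly(\nu))$, and
        lists at most $kL^3$ people.  Each sick person is left off the
        list with probability at most $16 \cdot 2^{-L/5}$.
    \end{proposition}

    \begin{proof}
        There are $L$ filters of $\OZ(kd)$ tests each, and $kL^8$
        queries in all, so the costs follow from \eqref{eq:size}.

        Fix a sick person $j$.  For every other sick person $i$, let
        $X_i$ count the stations at which $i$ and $j$ share a locker,
        and put $X \coloneqq \sum_i X_i$.  Let $Y$ count the stations at
        which one of the $L^5$ queries about $j$'s locker is answered
        wrongly.  If at station $v$ no other sick person shares her
        locker and these answers are all right, then $c_j(v)$ is the
        only clue that gets a yes.  So at most $X + Y$ stations are bad
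        for $j$.

        We bound $X$ and $Y$ by the same estimate: if $B$ counts how
        many of $L$ independent events occur, each having probability at
        most $L^{-2}$, then
        \begin{equation}                                  \label{eq:mgf}
            \EE[L^B] \leq (1 + L \cdot L^{-2})^L \leq e.
        \end{equation}
        First condition on $j$'s choices, which makes the $X_i$
        independent.  We have $X_i = 0$ unless $s_i = s_j$, which has
        probability $1/k$, and in that case \eqref{eq:mgf} applies to
        $X_i$.  Therefore
        \[
            \EE[L^X] \leq \Bigl( 1 + \frac{e-1}{k} \Bigr)^{k-1}
            \leq e^{e-1}.
        \]
        Now condition on everyone's choices, which fixes $X$ and all the
        keys.  The filters are still independent, and each contributes
        to $Y$ with probability at most $L^5 \cdot L^{-7}$.  By
        \eqref{eq:mgf}, the conditional expectation of $L^Y$ is at most
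        $e$.  Hence $\EE[L^{X+Y}] \leq e^e < 16$, and Markov's
        inequality gives
        \[
            \Pr\Bigl[ X + Y > \frac{L}{4d+4} \Bigr]
            \leq 16 \cdot 2^{-dL/(4d+4)}
            \leq 16 \cdot 2^{-L/5},
        \]
        as $d \geq 4$.  Outside this event, Lemma~\ref{lem:route} puts
        $j$ on the list.
    \end{proof}

\section{Proof of the Main Theorem}                     \label{sec:main}

    It remains to lower the chance of a miss and to remove the healthy
    people from the list.

    \begin{proof} [Proof of Theorem~\ref{thm:strong}]
        Set up $20\rho$ independent hunts, together with one last filter
        with error $2^{-\rho L}/n$ whose keys are the phone numbers.
        Call a person a \emph{finalist} if at least $10\rho$ hunts list
        her.  Output the finalists for whom the last filter says yes.

        The tests are nonadaptive, and there are
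        $\OZ(\rho k \nu) + \OZ(k(\rho L + \nu)) = \OZ(\rho k \nu)$ of
        them.  Decoding the hunts and sorting their lists to find the
        finalists takes time $\OZ(\rho k \poly(\log(\rho n)))$.  There
        are at most $2kL^3$ finalists, and the query for each takes time
        $\OZ(\rho\nu^3)$, which stays within the same bound.

        A sick person who is not a finalist is missed by some $10\rho$
        of the hunts.  By Proposition~\ref{pro:hunt} and $L \geq 64$,
        this has probability at most
        \[
            \binom{20\rho}{10\rho} (16 \cdot 2^{-L/5})^{10\rho}
            \leq 2^{(60 - 2L)\rho} \leq 2^{-\rho L}.
        \]
        Any other mistake is a person on whom the last filter errs.
        Among all $n$ people, queried or not, the expected number of
        these is at most $2^{-\rho L}$.  So the expected number of
        mistakes is at most
        \[
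            (k + 1) 2^{-\rho L} \leq k e^{-\rho L/2}
            \leq k \exp\bigl( -\rho\nu / \log_2(2\nu) \bigr),
        \]
        where we used $\rho L \geq 64$ and then \eqref{eq:size}.
    \end{proof}

    \begin{proof} [Proof of Theorem~\ref{thm:main}]
        Apply Theorem~\ref{thm:strong} with
        $\rho \coloneqq 2\sigma\tau$.  Since
        \[
            \log_2(2\nu) \leq \tau \log_2(2\nu^{1/\tau})
            \leq 2\tau \nu^{1/\tau},
        \]
        there are at most $k \exp(-\sigma \nu^{1-1/\tau})$ mistakes on
        average.  The number of tests is $\OZ(\sigma\tau k \nu)$.  Since
        $\log_2(\rho n) \leq (\tau + 1) \log_2(\sigma n)$, the decoding
        time is $\OZ(\sigma k \poly(\log(\sigma n)) \poly(\tau))$.  Both
        are within the stated bounds.
    \end{proof}

\appendix

\section{Earlier Ways to Reassemble Fragments}       \label{app:compare}

\paragraph{One tag on every fragment.}
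    Gacha \cite{GuW23} stamps all fragments of a person with the same
    hash, her ``birthday.''  One collision of birthdays can lose her, so
    the birthday must be long.  That makes the fragments long, and each
    fragment is in turn delivered by a smaller GT scheme; this is where
    the recursion comes from.  In our design a collision costs a single
    station.  Tags of $\OO(\log\nu)$ bits then suffice, and a fragment
    is short enough to be found by trying every value.  For that reason
    Lemma~\ref{lem:filter} can stand in for the symmetrization of the
    channel, the inner code, and its weight analysis.  The aisles cover
    all $k$ at once, with no case distinction between $k$ and $n$.

\paragraph{Links along an expander.}
    The decoders of \cite{GLP14} and \cite{LNN16}, which are designed
    for linear measurements, survive a constant fraction of bad
    fragments.  The first explores a neighborhood of a fragment and
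    passes what it finds to a Parvaresh--Vardy decoder.  The second, in
    its general form, runs a cluster-preserving spectral partitioning
    algorithm.  Lemma~\ref{lem:route} survives only a fraction
    $1/(4d + 4)$, and this is the source of the divisor $\log_2(2\nu)$
    in Theorem~\ref{thm:strong}.  Theorem~\ref{thm:main} allows a
    divisor of $2^{\OO(\tau)} \nu^{1/\tau}$, so neither of the stronger
    tools is needed to prove it.

\end{document}
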